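\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mtrans}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\spec}{Sp}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\syt}{SYT}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Factored and cancellation-free quasisymmetric expansions
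of skew Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loehr, Serrano and Warrington expanded the Hall-Littlewood polynomial
$P_\lambda(t)$ in Hivert's quasisymmetric basis $G_\beta(t)$, with one
signed product for each standard tableau. We extend their formula to
skew Macdonald polynomials and show how to remove its signs. We give:
\begin{enumerate}
\item an expansion of $P_{\lambda/\mu}(q,t)$, with one product per
standard tableau, in a family of bases $\cG_\beta(q;y_1,y_2,\ldots)$ that
contains the monomial basis and Hivert's basis;
\item a proof that, for $0\leq q<1$ and $0<t<1$, all of these expansions are
nonnegative if and only if $y_j\geq t$ for every $j$;
\item similar results for a second family of bases, whose monomial
coefficients are explicit products.
\end{enumerate}
At $q=0$ we obtain a cancellation-free interpolation between Gessel's
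expansion of Schur functions and the expansion of monomial symmetric
functions into monomial quasisymmetric functions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Hall-Littlewood polynomial $P_\lambda(t)$ is the Schur function
$s_\lambda$ at $t=0$ and the monomial symmetric function $m_\lambda$ at
$t=1$. Hivert~\cite{hivert} found a basis $G_\beta(t)$ of the
quasisymmetric functions that behaves in the same way, passing from
Gessel's fundamental basis $F_\beta$ to the monomial basis $M_\beta$.
The main theorem of Loehr, Serrano and Warrington~\cite[\S5.3]{LSW}
connects the two families. It writes the coefficient of $G_\beta(t)$ in
$P_\lambda(t)$ as a sum over standard tableaux of shape $\lambda$, in
which every tableau contributes a single product. At $t=0$ this is
Gessel's $F$-expansion of $s_\lambda$~\cite{gessel}.

The theorem has two limitations. First, it concerns only the case $q=0$,
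$\mu=\emptyset$ of the skew Macdonald polynomials $P_{\lambda/\mu}(q,t)$.
Second, its terms have both signs for $0<t<1$, although the expansions at
$t=0$ and $t=1$ are positive. A better formula or a rescaling of the basis
cannot repair this, because the coefficient of $G_{211}(t)$ is $1$ in
$P_{211}(t)$ and $t^2-t$ in $P_{22}(t)$. So we ask: is there a product
formula for all skew Macdonald polynomials, and can the basis be chosen
to make it cancellation-free? The answer to both questions is yes. Our
results are as follows.

\begin{enumerate}
\item \emph{$\cG$-expansion of skew Macdonald polynomials.}
We construct a basis $\cG_\beta$ that depends on $q$ and on parameters
$y_1,y_2,\ldots$. Theorem~\ref{thm:main} expands every
$P_{\lambda/\mu}(q,t)$ in this basis, with one product per standard
tableau. For straight shapes the expansion is triangular in dominance
order. Setting $y_j=t^j$, $q=0$ and $\mu=\emptyset$ recovers the theorem
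of~\cite{LSW} term by term.

\item \emph{The exact range of positivity.}
Theorem~\ref{thm:pos} shows that the Macdonald polynomials are all
nonnegative in the basis $\cG$ if and only if every $y_j$ is at least $t$.
In that range every term of our formula is nonnegative, for all skew
shapes. The choice $y_j=t$ is therefore extremal, and for it we also
characterize the nonzero coefficients. Its Hall-Littlewood case,
Corollary~\ref{cor:HL}, has a very simple form.

\item \emph{Bases in closed form.}
The basis $\cG$ is defined by inverting an explicit triangular matrix.
Theorem~\ref{thm:closed} gives a second extension of~\cite{LSW}, to bases
$\hG_\gamma$ whose monomial coefficients are single products. Up to a
plethystic substitution, these include the quasisymmetric Macdonald
analogues of Hivert, Lascoux and Thibon~\cite{HLT} and of Lascoux,
Novelli and Thibon~\cite{LNT}. Theorem~\ref{thm:closedpos} finds the
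range of positivity in the family of~\cite{HLT}.
\end{enumerate}

Table~\ref{tab:spec} shows the two main choices of parameters. One
natural property is not achieved: our bases specialize to the $F_\beta$
at $q=t=0$, but not along the whole line $q=t$. See~\S\ref{sec:open}.

\begin{table}[h]
\centering
\caption{Two specializations of the basis $\cG_\beta$.}
\label{tab:spec}
\begin{tabular}{@{}lcccc@{}}\toprule
 & $q=0$ & $q=t=0$ & $t=1$ & all $P_{\lambda/\mu}(q,t)$ nonnegative\\ \midrule
$y_j=t^j$ & Hivert's $G_\beta(t)$ & $F_\beta$ & $M_\beta$ & no\\
$y_j=t$ & $G^+_\beta(t)$ of~\eqref{eq:Gplus} & $F_\beta$ & $M_\beta$ & yes\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}\label{rem:credit}
Our two tools are tableau identities of known types. For $\mu=\emptyset$,
Proposition~\ref{prop:graph} is, up to normalization, the Macdonald
expansion of chromatic quasisymmetric functions due to Griffin, Mellit,
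Romero, Weigl and Wen~\cite{GMRWW}. They derive it from the operator
formulas of Carlsson, Gorsky and Mellit~\cite{CGM}, which also apply to
skew shapes. Lemma~\ref{lem:path} is a Pieri rule of the kind found by
Negu\c{t}~\cite{negut}; see also~\cite{GHXZ}. We prove both identities
from Macdonald's monomial expansion, in the form we need. The use of
bases that factor position by position comes from~\cite{LNT}. What we
claim as new are the basis $\cG$, the expansions in $\cG$ and $\hG$, and
the positivity theorems.

Other quasisymmetric expansions are known. Corteel, Mandelshtam and
Roberts~\cite{CMR} give a signed $F$-expansion of the quasisymmetric
Macdonald polynomials, and hence of $P_\lambda(q,t)$ for straight shapes.
Grinberg and Vassilieva~\cite{GV} expand the Hall-Littlewood
$S$-functions in a deformed fundamental basis. The recent
preprint~\cite{column} uses standard tableaux of skew shape to compute a
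single-column coefficient in the change-of-parameter expansion of
Hall-Littlewood functions.
\end{remark}

We collect the results we quote in~\S\ref{sec:review} and prove the
basic tableau identities in~\S\ref{sec:sums}. The bases $\cG$ and $\hG$
are treated in~\S\ref{sec:Gexp} and~\S\ref{sec:closed}. Open problems are
in~\S\ref{sec:open}, and the matrices for $n=3$ are in~\S\ref{sec:app}.

\section{Review of Bases and Known Expansions}
\label{sec:review}

\subsection{Compositions and Tableaux}

Let $\Comp_n$ be the set of compositions of $n\geq1$. For
$\beta=(\beta_1,\ldots,\beta_k)\in\Comp_n$ put $\ell(\beta)=k$,
$d_j=\beta_1+\cdots+\beta_j$, $d_0=0$ and
$\sub(\beta)=\{d_1,\ldots,d_{k-1}\}$. The \emph{blocks} of $\beta$ are
the intervals $\{d_{j-1}+1,\ldots,d_j\}$. We write $\beta\succeq\alpha$
if $\sub(\alpha)\subseteq\sub(\beta)$, $\sort(\beta)$ for the partition
with the same parts as $\beta$, and $\trianglerighteq$ for dominance
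order. Set $[n]=\{1,\ldots,n\}$, $[m]_q=(1-q^m)/(1-q)$,
$[m]!_q=[1]_q\cdots[m]_q$ and $[\beta]!_q=\prod_j[\beta_j]!_q$.

Diagrams are drawn in English notation, and the cell $(r,c)$ is in row
$r$ and column $c$. A skew shape is understood as a pair of partitions
$\lambda/\mu$. It is a \emph{horizontal strip} if it has at most one cell
in each column. For a standard tableau $S\in\syt(\lambda/\mu)$, let $s_i$
be the cell containing $i$, and let $\Des(S)$ be the set of $i$ such that
$s_{i+1}$ is in a lower row than $s_i$.

The $M_\beta$ with $\beta\in\Comp_n$ form a basis of $\QSym^n$, and
$F_\alpha=\sum_{\beta\succeq\alpha}M_\beta$. We write $[M_\beta]f$ for the
coefficient of $M_\beta$ in $f$. As in~\cite{LSW}, the transition matrix
$\Mtrans(B,C)$ is defined by
$B_\alpha=\sum_\beta\Mtrans(B,C)_{\alpha,\beta}C_\beta$.

\subsection{$\boldsymbol{\Mtrans(P,M)}$}

Let $b(a,l)=(1-q^at^{l+1})/(1-q^{a+1}t^l)$. For a cell $s\in\lambda$ with
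arm $a$ and leg $l$, let $b_\lambda(s)=b(a,l)$. For a horizontal strip
$\lambda/\mu$, put
\begin{equation}\label{eq:psi}
\psi_{\lambda/\mu}=\prod_s \frac{b_\mu(s)}{b_\lambda(s)},
\end{equation}
the product being over the cells $s\in\mu$ whose column does not meet
$\lambda/\mu$. Put $\psi_{\lambda/\mu}=0$ for other skew shapes. A
semistandard tableau $T$ is a sequence of horizontal strips, and $\psi_T$
is the product of their $\psi$-values.

\begin{theorem}[{\cite[VI, (6.24) and (7.13$'$)]{Macd}}]\label{thm:macd}
The coefficient $[M_\beta]P_{\lambda/\mu}(q,t)$ is $\sum_T\psi_T$, summed
over the semistandard tableaux of shape $\lambda/\mu$ and content $\beta$.
\end{theorem}

The function $P_{\lambda/\mu}(q,t)$ is symmetric, and
$P_\lambda(q,t)=m_\lambda+(\text{terms lower in dominance order})$. At
$q=0$ it is the Hall-Littlewood polynomial $P_{\lambda/\mu}(t)$.

\subsection{$\boldsymbol{\Mtrans(G,M)}$ and $\boldsymbol{\Mtrans(M,G)}$}

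By~\cite{hivert} and~\cite[\S3.10, \S5.2]{LSW}, Hivert's basis satisfies
\begin{equation}\label{eq:hivert}
G_\gamma(t)=\sum_{\beta\succeq\gamma}M_\beta
\prod_{i\in\sub(\beta)\setminus\sub(\gamma)}
\bigl(1-t^{1+|\sub(\gamma)\cap[i-1]|}\bigr),
\qquad
M_\alpha=\sum_{\beta\succeq\alpha}G_\beta(t)
\prod_{j:\ d_j\in\sub(\beta)\setminus\sub(\alpha)}(t^j-1).
\end{equation}
In the second formula the $d_j$ are the partial sums of $\beta$. We will
also use the simpler basis
\begin{equation}\label{eq:Gplus}
G^+_\gamma(t)=\sum_{\beta\succeq\gamma}(1-t)^{\ell(\beta)-\ell(\gamma)}M_\beta,
\qquad\text{for which}\qquad
M_\alpha=\sum_{\beta\succeq\alpha}(t-1)^{\ell(\beta)-\ell(\alpha)}G^+_\beta(t)
\end{equation}
by M\"obius inversion. It too equals $F_\gamma$ at $t=0$ and $M_\gamma$ at $t=1$.

\subsection{Chromatic Quasisymmetric Functions}
\label{subsec:chrom}

A weakly increasing function $h:[n]\to[n]$ with $h(i)\geq i$ defines an
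\emph{indifference graph} $\Gamma$ on $[n]$, whose edges are the pairs
$i<j\leq h(i)$. If $i<j$ is an edge, then $\{i,i+1,\ldots,j\}$ is a clique.
Shareshian and Wachs~\cite{SW} defined
$X_\Gamma=\sum_\chi q^{\asc(\chi)}x_{\chi(1)}\cdots x_{\chi(n)}$, where
$\chi$ runs over proper colorings and $\asc(\chi)$ counts the edges $i<j$
with $\chi(i)<\chi(j)$. They proved that $X_\Gamma$ is symmetric, so
\[ X_\Gamma=\sum_\nu c_\nu(\Gamma)\,e_\nu,\qquad c_\nu(\Gamma)\in\mathbb{Z}[q]. \]
It is multiplicative over components, and equals $[n]!_q\,e_n$ for the
complete graph.

A function $f$ on indifference graphs obeys the \emph{modular law} if
$(1+q)f(h_1)=qf(h_0)+f(h_2)$ whenever, for some $i$, one of the following
holds.
\begin{enumerate}
\item[(M1)] We have $h_1(i-1)<h_1(i)<h_1(i+1)$ and
$h_1(h_1(i))=h_1(h_1(i)+1)$, and $h_0$ and $h_2$ arise from $h_1$ by
lowering and raising $h_1(i)$ by one, respectively.
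\item[(M2)] We have $h_1(i+1)=h_1(i)+1$ and $h_1^{-1}(i)=\emptyset$, and
$h_0$ and $h_2$ arise from $h_1$ by lowering $h_1(i+1)$ by one and raising
$h_1(i)$ by one, respectively.
\end{enumerate}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{AN}}]\label{thm:AN}
The function $X_\Gamma$ obeys the modular law. A function with values in
a $\Q(q)$-algebra that obeys the modular law is determined by its values
on disjoint unions of complete graphs.
\end{theorem}

We use the following description of the three graphs
$\Gamma_0,\Gamma_1,\Gamma_2$. Put $(p,x)=(h_1(i),i)$ in case (M1), and
$(p,x)=(i,h_1(i)+1)$ in case (M2). Then $\{p,p+1\}$ is an edge of
$\Gamma_0$, the transposition of $p$ and $p+1$ is an automorphism of
$\Gamma_0$, and $x\notin\{p,p+1\}$ is adjacent in $\Gamma_0$ to neither
of them. The graph $\Gamma_1$ is obtained by joining $x$ to the nearer of
$p$ and $p+1$, and $\Gamma_2$ by joining $x$ to both.

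\section{Sums over Standard Tableaux}
\label{sec:sums}

\subsection{Weights of Pairs of Cells}
\label{subsec:pairs}

For a cell $v=(r,c)$ let $\zeta_v=q^ct^{-r}$. Define
\[
u(w,v)=\frac{t\,\zeta_v}{q\,\zeta_w},\qquad
\kappa(u)=\frac{1-qu}{1-u},\qquad
u_i=u_i(S)=u(s_i,s_{i+1}).
\]
Thus $u(w,v)=t$ when $v$ is directly right of $w$, and $u(w,v)=1/q$ when
$v$ is directly below $w$. The value $u(w,v)=1$ occurs only when $v$ is
one step right and one step down from $w$. Two positions will be important.
\begin{itemize}
\item $v$ is \emph{northeast} of $w$ if it is strictly right of $w$ and
weakly above it. Then $u(w,v)=q^at^b$ with $a\geq0$ and $b\geq1$.
\item $v$ is \emph{southwest} of $w$ if it is weakly left of $w$ and
strictly below it. Then $1/u(w,v)=q^at^b$ with $a\geq1$ and $b\geq0$.
\end{itemize}
Let $i<j$ be entries of a standard tableau. Then $s_j$ is not weakly
above and weakly left of $s_i$. If it is strictly below and strictly
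right of $s_i$, then the other cells of the rectangle they span have
entries between $i$ and $j$. Hence, if $j=i+1$, or if $s_i,\ldots,s_j$
form a horizontal strip, then $s_j$ is northeast or southwest of $s_i$.
In either position, $1/(1-u)$ and $u/(1-u)$ are regular for $|q|,|t|<1$.

\subsection{Horizontal Strips}

For a set $\theta$ of $m$ cells and $v\in\theta$, let
\[ p_\theta(v)=\prod_{w\in\theta\setminus v}\frac{\zeta_w-q\zeta_v}{\zeta_w-\zeta_v}. \]
This vanishes if the cell directly right of $v$ belongs to $\theta$.
Partial fractions in $x$, followed by the substitution $x=0$, give
\begin{equation}\label{eq:pf}
\prod_{w\in\theta}\frac{\zeta_w-qx}{\zeta_w-x}
=q^m+(1-q)\sum_{w\in\theta}\frac{p_\theta(w)}{1-x/\zeta_w},
\qquad \sum_{w\in\theta}p_\theta(w)=[m]_q.
\end{equation}

\begin{lemma}\label{lem:strip}
Let $\lambda/\mu$ be a horizontal strip with $m$ cells.
\begin{enumerate}
\item[(a)] If $\mu\subseteq\nu\subset\lambda$ and $\lambda/\nu$ is a single cell $v$, then
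\[ \psi_{\nu/\mu}\,\psi_{\lambda/\nu}\prod_{w\in\nu/\mu}\kappa(u(w,v))
=\psi_{\lambda/\mu}\,p_{\lambda/\mu}(v). \]
\item[(b)] We have
$\sum_{S\in\syt(\lambda/\mu)}\psi_S\prod_{i<j}\kappa(u(s_i,s_j))=[m]!_q\,\psi_{\lambda/\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that
\begin{equation}\label{eq:ratio}
\frac{\psi_{\nu/\mu}\,\psi_{\lambda/\nu}}{\psi_{\lambda/\mu}}
=\prod_{w\in\nu/\mu}\omega(\zeta_v/\zeta_w),
\qquad\text{where }\ \omega(x)=\frac{(1-qx)(1-tx/q)}{(1-x)(1-tx)}.
\end{equation}
Let $v=(r,c)$, and let $C$ be the set of columns meeting $\nu/\mu$.
Insert~\eqref{eq:psi} on the left side of~\eqref{eq:ratio}. The columns
outside $C\cup\{c\}$ cancel, leaving
\[ \prod_{i<r}\frac{b_\mu(i,c)}{b_\nu(i,c)}\cdot
\prod_{j\in C,\ j<c}\frac{b_\nu(r,j)}{b_\lambda(r,j)}. \]
The $i$th factor of the first product is a telescoping product over the
cells $w=(i,j)$ of $\nu/\mu$ in row $i$. The cells that occur, as $i$
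varies, are those of $\nu/\mu$ to the right of $v$. With
$x=\zeta_w/\zeta_v=q^{j-c}t^{r-i}$, such a cell contributes
\[ \frac{b(j-c-1,\,r-i-1)}{b(j-c,\,r-i-1)}
=\frac{(1-x/q)(1-qx/t)}{(1-x/t)(1-x)}=\omega(1/x). \]
The second product has one factor for each cell $w=(i,j)$ of $\nu/\mu$ to
the left of $v$. With $x=\zeta_v/\zeta_w=q^{c-j}t^{i-r}$, this factor is
$b(c-j-1,i-r)/b(c-j,i-r)=\omega(x)$. This proves (a).

For (b), group the tableaux by $v=s_m$ and use induction on $m$. By (a),
the group belonging to $v$ sums to
$[m-1]!_q\,\psi_{\lambda/\mu}\,p_{\lambda/\mu}(v)$. A cell that cannot
contain $m$ has $p_{\lambda/\mu}(v)=0$. Now apply~\eqref{eq:pf}.
\end{proof}

\subsection{Indifference Graphs}

Let $\Gamma$ be an indifference graph on $[n]$ and let
$S\in\syt(\lambda/\mu)$, where $|\lambda/\mu|=n$. Call an edge $i<j$
\emph{vertical} if $s_j$ is directly below $s_i$, and \emph{diagonal} if
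$u(s_i,s_j)=1$. A diagonal edge spans a $2\times2$ square whose four
entries form a clique. Therefore:
\begin{equation}\label{eq:diag}
\text{if $\Gamma$ has a diagonal edge, then it has two disjoint vertical edges.}
\end{equation}
Define $\kappa_\Gamma(S)=0$ if $\Gamma$ has a vertical edge. Otherwise let
$\kappa_\Gamma(S)=\prod\kappa(u(s_i,s_j))$, over the edges $i<j$ of
$\Gamma$; this makes sense by~\eqref{eq:diag}.

\begin{proposition}\label{prop:graph}
For every indifference graph $\Gamma$ on $[n]$ and every skew shape with $n$ cells,
\[ \sum_{S\in\syt(\lambda/\mu)}\psi_S\,\kappa_\Gamma(S)
=\sum_\nu c_\nu(\Gamma)\,[M_\nu]P_{\lambda/\mu}(q,t). \]
\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ is the disjoint union of cliques on the
blocks of $\beta$. Only tableaux in which every block fills a horizontal
strip contribute to the left side. By Lemma~\ref{lem:strip}(b) and
Theorem~\ref{thm:macd}, both sides are $[\beta]!_q[M_\beta]P_{\lambda/\mu}$.
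By Theorem~\ref{thm:AN}, it remains to show that the left side
$f(\Gamma)$ obeys the modular law.

Take $\Gamma_0,\Gamma_1,\Gamma_2,p,x$ as in~\S\ref{subsec:chrom}. A
tableau for which $\Gamma_0$ has a vertical edge contributes to none of
the three sums. Let $\mathcal{T}$ be the set of the other tableaux. For
$S\in\mathcal{T}$, every vertical edge of $\Gamma_2$ contains $x$, so
$\Gamma_2$ has no diagonal edge by~\eqref{eq:diag}. Let $u$ be the
$u$-value of the edge of $\Gamma_1\setminus\Gamma_0$, and $u'$ that of
the edge of $\Gamma_2\setminus\Gamma_1$. Since $\kappa(1/q)=0$, the
contribution of $S$ to $f(\Gamma_2)-(1+q)f(\Gamma_1)+qf(\Gamma_0)$ is
\begin{equation}\label{eq:modterm}
\psi_S\,\kappa_{\Gamma_0}(S)\bigl(\kappa(u)\kappa(u')-(1+q)\kappa(u)+q\bigr)
=\psi_S\,\kappa_{\Gamma_0}(S)\,\frac{(1-q)(u'-qu)}{(1-u)(1-u')}.
\end{equation}
Write $A=\zeta_{s_p}$, $B=\zeta_{s_{p+1}}$ and $Z=\zeta_{s_x}$. Then
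$u'-qu$ is $(B-qA)\,t/(qZ)$ if $x<p$, and $(B-qA)\,tZ/(qAB)$ if $x>p+1$.
So~\eqref{eq:modterm} is zero when $s_{p+1}$ is directly right of $s_p$.

In all other cases $s_p$ and $s_{p+1}$ are not adjacent, because
$\{p,p+1\}$ is an edge of $\Gamma_0$. Exchanging $p$ and $p+1$ then gives
another tableau in $\mathcal{T}$. By Lemma~\ref{lem:strip}(a), applied to
the strip $\{s_p,s_{p+1}\}$, the product $\psi_S\,\kappa(u_p)$ is
$(A-qB)/(A-B)$ times a quantity that the exchange does not alter. The
other edges of $\Gamma_0$ are permuted by the exchange, and so are $u$
and $u'$. Hence~\eqref{eq:modterm} is an unaltered quantity times
\[ \frac{(A-qB)(B-qA)}{A-B}. \]
This changes sign under the exchange, so the terms cancel in pairs.
\end{proof}

\section{Transition Matrices Giving $\cG$-Expansions}
\label{sec:Gexp}

In this section $y_1,y_2,\ldots$ are parameters.

\subsection{$\boldsymbol{\Mtrans(M,\cG)}$}

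Work in the free associative algebra on generators $S_1,S_2,\ldots$,
that is, in the noncommutative symmetric functions. Write
$S^\delta=S_{\delta_1}S_{\delta_2}\cdots$, and pair this algebra with
$\QSym$ by $\langle f,S^\delta\rangle=[M_\delta]f$.

For a composition $\alpha$, let $\Gamma_\alpha$ be the indifference graph
consisting of a clique on each block of $\alpha$ together with the edges
$\{d,d+1\}$ for $d\in\sub(\alpha)$. Define
\[
C_\alpha=\frac{1}{[\alpha]!_q}\Bigl(c_{\sort(\alpha)}(\Gamma_\alpha)\,S^\alpha
+\sum_{\nu\neq\sort(\alpha)}c_\nu(\Gamma_\alpha)\,S^\nu\Bigr).
\]
The graphs $\Gamma_\alpha$ are $K$-chains, for which Tom~\cite{tom} has
given the coefficients $c_\nu$ explicitly. We will not need his formula.

Let $\beta$ have $k$ parts and let $J\subseteq[k-1]$. Cut the list
$\beta$ after each $\beta_j$ with $j\notin J$, obtaining compositions
$\alpha^1,\ldots,\alpha^r$, and put $C_{\beta,J}=C_{\alpha^1}\cdots C_{\alpha^r}$.
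Finally, define
\begin{equation}\label{eq:H}
\mathcal{H}_\beta=\sum_{J\subseteq[k-1]}\ \prod_{j\in J}\frac{y_j-1}{1-q}
\prod_{j\in[k-1]\setminus J}\frac{1-qy_j}{1-q}\ \,C_{\beta,J}.
\end{equation}

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[(a)] The element $\mathcal{H}_\beta$ is $D_\beta S^\beta$, for a scalar
$D_\beta$, plus a linear combination of the $S^\delta$ with
$\sort(\delta)\vartriangleright\sort(\beta)$.
\item[(b)] If every $y_j$ is $1$, then $\mathcal{H}_\beta=S^\beta$.
\item[(c)] If $q=0$, then
$\mathcal{H}_\beta=\sum_{\alpha\preceq\beta}S^\alpha
\prod_{j:\,d_j\in\sub(\beta)\setminus\sub(\alpha)}(y_j-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A proper coloring of $\Gamma_\alpha$ uses each color at most once in
each block. So $X_{\Gamma_\alpha}$ lies in the span of the $m_\rho$ with
$\rho\trianglelefteq\sort(\alpha)'$, which is the span of the $e_\nu$ with
$\nu\trianglerighteq\sort(\alpha)$. Taking unions of partitions adds
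their conjugates, so it preserves both weak and strict dominance. This
gives (a) for every $C_{\beta,J}$.

(b) Only $J=\emptyset$ survives, and $C_{(m)}=S_m$.

(c) The vertices $i$ and $i+1$ are always adjacent in $\Gamma_\alpha$. So
the proper colorings without ascents are the strictly decreasing ones.
At $q=0$ this gives $X_{\Gamma_\alpha}=e_{|\alpha|}$ and $C_\alpha=S_{|\alpha|}$.
\end{proof}

The scalar $D_\beta$ is a polynomial in the $y_j$ whose coefficients are
regular for $0\leq q<1$. It equals $1$ at $q=0$ and at $y_1=y_2=\cdots=1$.
Thus the $\mathcal{H}_\beta$ form a basis when the $y_j$ are
indeterminates, and also when $y_j=t^j$ or $y_j=t$. We define
$\cG_\beta=\cG_\beta(q;y_1,y_2,\ldots)$ to be the dual basis of $\QSym$.
Equivalently, $\Mtrans(M,\cG)_{\delta,\beta}$ is the coefficient of
$S^\delta$ in $\mathcal{H}_\beta$. The specializations in
Table~\ref{tab:spec} follow by comparing Lemma~\ref{lem:H}(b),(c)
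with~\eqref{eq:hivert} and~\eqref{eq:Gplus}.

\begin{example}
The graph $\Gamma_{21}$ is a path with three vertices, and
$X_{\Gamma_{21}}=[3]_qe_3+qe_{21}$. Hence
\[
\mathcal{H}_{21}=\frac{1-qy_1}{1-q}S^{21}
+\frac{y_1-1}{1-q}\cdot\frac{[3]_qS_3+qS^{21}}{1+q}
=\frac{(1-q^2y_1)S^{21}-(1-y_1)[3]_qS_3}{1-q^2}.
\]
\end{example}

\subsection{$\boldsymbol{\Mtrans(P,\cG)}$}

Let $\syt_\beta(\lambda/\mu)$ be the set of standard tableaux in which
the entries of each block of $\beta$ occupy a horizontal strip. For such
a tableau define
\begin{equation}\label{eq:wt}
\wt_\beta(S)=\frac{\psi_S}{[\beta]!_q}
\prod_{\substack{i<i'\\ \text{in the same block}}}\kappa(u(s_i,s_{i'}))
\ \prod_{j=1}^{\ell(\beta)-1}\frac{y_j-u_{d_j}}{1-u_{d_j}}.
\end{equation}
By~\S\ref{subsec:pairs}, every factor is regular for $|q|,|t|<1$.

\begin{theorem}\label{thm:main}
For every skew shape $\lambda/\mu$ with $n$ cells,
\[ P_{\lambda/\mu}(q,t)=\sum_{\beta\in\Comp_n}
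\Bigl(\sum_{S\in\syt_\beta(\lambda/\mu)}\wt_\beta(S)\Bigr)\,\cG_\beta. \]
Moreover, $\Mtrans(P,\cG)_{\lambda,\beta}$ is zero unless
$\lambda\trianglerighteq\sort(\beta)$, and it is $D_\beta$ when
$\lambda=\sort(\beta)$. If $y_1=t$, then $P_{(n)}(q,t)=\cG_{(n)}$.
\end{theorem}

\begin{proof}
The coefficient of $\cG_\beta$ is $\langle P_{\lambda/\mu},\mathcal{H}_\beta\rangle$.
Let $\Gamma(\beta,J)$ consist of the cliques on the blocks of $\beta$ and
the edges $\{d_j,d_j+1\}$ for $j\in J$. Its components are copies of
$\Gamma_{\alpha^1},\ldots,\Gamma_{\alpha^r}$. Since $X$ is multiplicative
and $P_{\lambda/\mu}$ is symmetric, Proposition~\ref{prop:graph} gives
\begin{align*}
[\beta]!_q\,\langle P_{\lambda/\mu},C_{\beta,J}\rangle
&=\sum_\nu c_\nu(\Gamma(\beta,J))\,[M_\nu]P_{\lambda/\mu}\\
&=\sum_{S\in\syt_\beta(\lambda/\mu)}\psi_S
\prod_{\substack{i<i'\\ \text{in the same block}}}\kappa(u(s_i,s_{i'}))
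\prod_{j\in J}\kappa(u_{d_j}).
\end{align*}
Insert this in~\eqref{eq:H}. For fixed $S$ the sum over $J$ factors, and
\[ \frac{1-qy}{1-q}+\frac{y-1}{1-q}\,\kappa(u)=\frac{y-u}{1-u}. \]
We conclude that
\begin{equation}\label{eq:pairing}
\langle P_{\lambda/\mu}(q,t),\mathcal{H}_\beta\rangle
=\sum_{S\in\syt_\beta(\lambda/\mu)}\wt_\beta(S).
\end{equation}
The statements about dominance follow from Lemma~\ref{lem:H}(a) and the
triangularity of $P_\lambda$. The one-row tableau has $u_i=t$ for all
$i$. So if $y_1=t$, only $\beta=(n)$ survives, with coefficient $D_{(n)}=1$.
\end{proof}

\subsection{The Hall-Littlewood Case}

We now set $q=0$ in~\eqref{eq:wt}. Suppose the cell $v=s_i$ is not in
column $1$. Let $w(v)$ count the cells in the column just left of $v$,
weakly below the row of $v$, that lie in $\mu$ or have entries less than
$i$. Put $\phi(v)=1-t^{w(v)}$, and put $\phi(v)=1$ for $v$ in column $1$.
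At $q=0$ we have $b(0,l)=1-t^{l+1}$ and $b(a,l)=1$ for $a>0$. So
\eqref{eq:psi} gives $\psi_S=\prod_i\phi(s_i)$.

Let $E(S)$ be the set of $i$ such that $s_{i+1}$ lies in the column just
right of $s_i$. At $q=0$ the value of $u_i$ is $\infty$ for
$i\in\Des(S)$, is $t^{w(s_{i+1})}$ for $i\in E(S)$, and is $0$ otherwise.
The factor $\kappa$ vanishes on southwest pairs, so only tableaux with
$\Des(S)\subseteq\sub(\beta)$ contribute. All such tableaux lie in
$\syt_\beta(\lambda/\mu)$. In them, two nonconsecutive entries of a block
are at least two columns apart and have $\kappa=1$. This proves the following.

\begin{corollary}\label{cor:q0}
At $q=0$, the coefficient of $\cG_\beta$ in $P_{\lambda/\mu}(t)$ is the
sum of $\phi(s_1)\,g_1\cdots g_{n-1}$ over all $S\in\syt(\lambda/\mu)$
with $\Des(S)\subseteq\sub(\beta)$, where
\[
g_i=\begin{cases}
1,& i\notin\sub(\beta),\ i\in E(S);\\
y_j-t^{w(s_{i+1})},& i=d_j,\ i\in E(S);\\
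y_j\,\phi(s_{i+1}),& i=d_j,\ i\notin E(S)\cup\Des(S);\\
\phi(s_{i+1}),&\text{otherwise.}
\end{cases}
\]
\end{corollary}

For $y_j=t^j$ and $\mu=\emptyset$ this is the theorem
of~\cite[\S5.3]{LSW}. There the cells $s_{i+1}$ with $i\in E(S)$ form the
set $\operatorname{Esp}(S)$.

For $y_j=t$ the second case becomes $t(1-t^{w(s_{i+1})-1})$, and the signs
disappear. We restate this for a semistandard tableau $T$ whose content
is a composition. Let $\spec(T)$ be the set of cells outside column $1$
whose entry does not occur in the column to their left. Define $w(v)$
from the left-to-right standardization of $T$. Call $j$ an \emph{ascent}
if the leftmost $j+1$ is strictly right of the rightmost $j$, and let
$\asc(T)$ be the number of ascents. Put $\epsilon(v)=1$ if, for some $j$,
$v$ contains the leftmost $j+1$ and the rightmost $j$ is in the column
just left of $v$. Put $\epsilon(v)=0$ otherwise.

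\begin{corollary}\label{cor:HL}
For every skew shape $\lambda/\mu$,
\[ P_{\lambda/\mu}(t)=\sum_T t^{\asc(T)}
\prod_{v\in\spec(T)}\bigl(1-t^{w(v)-\epsilon(v)}\bigr)\ G^+_{\cont(T)}(t), \]
summed over the semistandard tableaux of shape $\lambda/\mu$ whose content
is a composition. Every coefficient in this sum is nonnegative for $0\leq t\leq1$.
\end{corollary}

\begin{example}
Let $\lambda=32$ and $\beta=1211$. The two tableaux have rows $123/24$
and $124/23$. In the first, the $3$ is directly right of the last $2$,
which gives the factor $1-t^0=0$. The second contributes $t(1-t)^2$, and
this is the coefficient of $G^+_{1211}$ in $P_{32}(t)$. The coefficient of
Hivert's $G_{1211}$ is $-t^4+t^3+t^2-t$.
\end{example}

\subsection{Positivity}

Fix real numbers $0\leq q<1$ and $0<t<1$. Then $\psi_S>0$ for every
tableau $S$. For $0\leq y\leq1$ and $u=u(w,v)$, the formulas
of~\S\ref{subsec:pairs} give the following facts.
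\begin{enumerate}
\item[(NE)] If $v$ is northeast of $w$, then $0\leq u\leq t$, with $u=t$
only if $v$ is directly right of $w$. So $\kappa(u)\geq1$, and
$(y-u)/(1-u)$ has the sign of $y-u$.
\item[(SW)] If $v$ is southwest of $w$, then $\sigma=1/u$ satisfies
$0\leq\sigma\leq q$. So
\[ \kappa(u)=\frac{q-\sigma}{1-\sigma}\geq0
\qquad\text{and}\qquad
\frac{y-u}{1-u}=\frac{1-y\sigma}{1-\sigma}>0. \]
For $q>0$, we have $\sigma=q$ only if $v$ is directly below $w$.
\end{enumerate}

\begin{theorem}\label{thm:pos}
Let $0\leq q<1$, $0<t<1$, and $0<y_j\leq1$ for all $j$. Then every
$D_\beta$ is positive, so the basis $\cG$ is defined. The following are equivalent.
\begin{enumerate}
\item[(a)] $y_j\geq t$ for all $j$.
\item[(b)] Every weight $\wt_\beta(S)$, for every skew shape, is nonnegative.
\item[(c)] Every $P_{\lambda/\mu}(q,t)$ has nonnegative coefficients in the basis $\cG$.
\item[(d)] Every $P_\lambda(q,t)$ has nonnegative coefficients in the basis $\cG$.
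\end{enumerate}
\end{theorem}

\begin{proof}
By (NE) and (SW), the weight $\wt_\beta(S)$ is nonnegative as soon as
$y_j\geq t$ for all $j<\ell(\beta)$. So (a) implies (b).

The number $D_\beta$ does not depend on $t$. To compute its sign we may
therefore take $t\leq y_j$ for all $j<\ell(\beta)$. Let
$\lambda=\sort(\beta)$, so that $D_\beta=\sum_S\wt_\beta(S)$
by~\eqref{eq:pairing}, and all terms are nonnegative. Fill column $c$ of
$\lambda$ with the indices $j$ such that $\beta_j\geq c$, in increasing
order. This is a semistandard tableau of content $\beta$. In its
left-to-right standardization, all pairs within a block are northeast
pairs. Every block begins in column $1$, so each $s_{d_j+1}$ is southwest
of $s_{d_j}$. This tableau has positive weight, and thus $D_\beta>0$.

Now (b) implies (c) by~\eqref{eq:pairing}, and (c) implies (d). Suppose
that (a) fails, and let $j$ be minimal with $y_j<t$. Take
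$\beta=(1^{j-1},2,1)$. Call a standard tableau of straight shape with $j$
cells \emph{good} if the factors $(y_i-u_i)/(1-u_i)$ for $i<j$ are all
nonzero. They are then all positive. The one-column tableau is good.
Choose a good tableau $S_0$ whose first row is as long as possible, and
obtain $\lambda$ from its shape by adding two cells to the first row.

Let $S\in\syt_\beta(\lambda)$ have nonzero weight. Its restriction to
$[j]$ is good, so $j+1$ and $j+2$ must occupy the last two cells of the
first row. Conversely, every $S$ with good restriction and with $j+1,j+2$
in those cells lies in $\syt_\beta(\lambda)$. In such a tableau $s_{j+1}$
is northeast of $s_j$, so $\kappa(u_j)>0$. Also $u_{j+1}=t$, so the last
factor in~\eqref{eq:wt} is $(y_j-t)/(1-t)<0$. Hence all nonzero weights
are negative, and the extension of $S_0$ has nonzero weight. So (d) fails.
\end{proof}

Hivert's parameters $y_j=t^j$ violate (a) at every $j\geq2$. At the
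extremal choice, (NE) and (SW) also identify the vanishing terms.

\begin{corollary}\label{cor:support}
Let $y_j=t$ for all $j$, and let $0<q,t<1$. The coefficient of
$\cG_\beta$ in $P_{\lambda/\mu}(q,t)$ is positive if some
$S\in\syt_\beta(\lambda/\mu)$ has no $d\in\sub(\beta)$ with $d+1$
directly right of $d$. Otherwise it is zero.
\end{corollary}

\section{Bases with Factored Monomial Expansions}
\label{sec:closed}

We now replace the product over all pairs in a block by a product over
consecutive entries. The resulting expansions need not be triangular, but
both the bases and the coefficients have closed forms. This section does
not use Theorem~\ref{thm:AN}.

\subsection{A Second Form of $\boldsymbol{\Mtrans(P,M)}$}

\begin{lemma}\label{lem:path}
For every skew shape $\theta=\lambda/\mu$ with $m$ cells,
\[ \sum_{S\in\syt(\theta)}\psi_S\prod_{i=1}^{m-1}\frac{1-q^iu_i}{1-u_i}=[m]!_q\,\psi_\theta. \]
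\end{lemma}

\begin{proof}
Let $A(\theta,v)$ be the sum of the terms with $s_m=v$. By~\eqref{eq:pf}
it suffices to prove that $A(\theta,v)=[m-1]!_q\,\psi_\theta\,p_\theta(v)$.
We use induction on $m$, the case $m=1$ being clear. If $v$ cannot contain
$m$, both sides vanish. Otherwise let $\nu=\lambda\setminus v$,
$\theta'=\nu/\mu$ and $a=m-1$. If $\theta'$ is not a horizontal strip,
both sides vanish by induction.

Suppose $\theta'$ is a horizontal strip. Then $u(w,v)\neq1$ for all
$w\in\theta'$, since otherwise $\theta'$ would contain both $w$ and the
cell below it. By induction,
\[ A(\theta,v)=[a-1]!_q\,\psi_{\theta'}\,\psi_{\lambda/\nu}
\sum_{w\in\theta'}p_{\theta'}(w)\,\frac{1-q^au(w,v)}{1-u(w,v)}. \]
Write $(1-q^au)/(1-u)=q^a+(1-q^a)/(1-u)$ and apply~\eqref{eq:pf} with
$x=t\zeta_v/q$. The sum becomes $[a]_q\prod_{w\in\theta'}\kappa(u(w,v))$.
If $\theta$ is not a horizontal strip, then $v$ is directly below a cell
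of $\theta'$, and this product is zero. If $\theta$ is a horizontal strip,
Lemma~\ref{lem:strip}(a) completes the proof.
\end{proof}

For $\beta\in\Comp_n$ and $0\leq i<n$, let $a_i(\beta)=i-d$, where $d$ is
the largest element of $\sub(\beta)\cup\{0\}$ not exceeding $i$. For
polynomials $f_1,\ldots,f_{n-1}$ of degree at most one in a variable
$\xi$, define
\[ \Phi(f_1,\ldots,f_{n-1})=\sum_{\beta\in\Comp_n}\frac{1}{[\beta]!_q}
\prod_{i=1}^{n-1}f_i\bigl(q^{a_i(\beta)}\bigr)\,M_\beta. \]
Apply Lemma~\ref{lem:path} to each strip in Theorem~\ref{thm:macd}. Since
$a_i(\beta)=0$ for $i\in\sub(\beta)$, we get
\begin{equation}\label{eq:Phi}
P_{\lambda/\mu}(q,t)=\sum_{S\in\syt(\lambda/\mu)}\psi_S\,
\Phi\Bigl(\frac{1-u_1\xi}{1-u_1},\ldots,\frac{1-u_{n-1}\xi}{1-u_{n-1}}\Bigr).
\end{equation}

\subsection{$\boldsymbol{\Mtrans(\hG,M)}$ and $\boldsymbol{\Mtrans(P,\hG)}$}

For $\gamma\in\Comp_n$ and $i\in[n-1]$, choose scalars $Y_i=Y_i(\gamma)$
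and $Z_i=Z_i(\gamma)$ with $Y_iZ_i\neq1$. We require that they depend only
on $i$ and on $\sub(\gamma)\cap[i-1]$. Define
$\hG_\gamma=\Phi(f_1,\ldots,f_{n-1})$, where
\[ f_i=\frac{1-Y_i\xi}{1-Y_iZ_i}\quad\text{for }i\notin\sub(\gamma),
\qquad f_i=\frac{\xi-Z_i}{1-Y_iZ_i}\quad\text{for }i\in\sub(\gamma). \]
Each entry of $\Mtrans(\hG,M)$ is thus a single product.

\begin{theorem}\label{thm:closed}
The $\hG_\gamma$ form a basis of $\QSym^n$, for $q$ an indeterminate or
$0\leq q<1$. The coefficient of $\hG_\gamma$ in $P_{\lambda/\mu}(q,t)$ is
\[ \sum_{S\in\syt(\lambda/\mu)}\psi_S
\prod_{i\in[n-1]\setminus\sub(\gamma)}\frac{1-Z_iu_i}{1-u_i}
\prod_{i\in\sub(\gamma)}\frac{Y_i-u_i}{1-u_i}. \]
\end{theorem}

\begin{proof}
Let $V$ be a two-dimensional space. Suppose that for each $i$ and each
subset of $[i-1]$ we are given a basis of $V$, whose vectors are labeled
``in'' and ``out''. A set $D\subseteq[n-1]$ selects one vector in each
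position $i$, namely the vector of the basis for $D\cap[i-1]$ that records
whether $i\in D$. The resulting $2^{n-1}$ tensors span $V^{\otimes(n-1)}$,
as one sees by expanding the positions $1,2,\ldots,n-1$ in turn. So they
form a basis.

Take $V$ to be the polynomials of degree at most one. As $Y_iZ_i\neq1$, the
tensors $f_1\otimes\cdots\otimes f_{n-1}$ defining the $\hG_\gamma$ form a
basis. Next apply the same observation to $V^*$. In position $i$, the two
choices for $\beta$ give evaluation at the distinct points $1$ and
$q^{a_{i-1}(\beta)+1}$. Hence $\Phi$ is an isomorphism from
$V^{\otimes(n-1)}$ to $\QSym^n$, and the $\hG_\gamma$ form a basis.

To get the coefficients, expand the positions of~\eqref{eq:Phi} in turn, using
\[ 1-u\xi=(1-Zu)\,\frac{1-Y\xi}{1-YZ}+(Y-u)\,\frac{\xi-Z}{1-YZ}. \qedhere \]
\end{proof}

Put $j(i)=1+|\sub(\gamma)\cap[i-1]|$ and $k(i)=1+|[i-1]\setminus\sub(\gamma)|$.

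\begin{example}\label{ex:reset}
Let $Y_i=t^{j(i)}$ and $Z_i=q^{a_{i-1}(\gamma)+1}$. At $q=0$, the $f_i$
are evaluated at $1$ for $i\in\sub(\beta)$ and at $0$ for other $i$.
So $\hG_\gamma$ becomes $G_\gamma(t)$, by~\eqref{eq:hivert}, and
Theorem~\ref{thm:closed} becomes Corollary~\ref{cor:q0} with $y_j=t^j$.
At $t=1$, suppose $\beta\neq\gamma$, and let $i$ be the first position
where $\sub(\beta)$ and $\sub(\gamma)$ differ. Then
$f_i(q^{a_i(\beta)})=0$. It follows that $[\gamma]!_q\,\hG_\gamma$ becomes
$M_\gamma$.
\end{example}

\begin{remark}
Up to a scalar, $\Phi$ sends $\bigotimes_{i\in\sub(\alpha)}\xi$ (with $1$
in the other positions) to the image of $F_\alpha$ under the substitution
$X\mapsto X/(1-q)$. So the $\hG_\gamma$ are rescaled images of the
quasisymmetric bases that~\cite[\S4]{LNT} attaches to binary trees. The
choice $Y_i=y_{j(i)}$, $Z_i=z_{k(i)}$ corresponds to the multiparameter
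family of~\cite{HLT}, with the $y_j$ inverted. Its two-parameter
Macdonald analogue has $y_j=t^j$ and $z_k=q^k$.
\end{remark}

\begin{theorem}\label{thm:closedpos}
Let $0<q,t<1$. Let $Y_i=y_{j(i)}$ and $Z_i=z_{k(i)}$, with all
$y_j,z_k\in[0,1)$. Then every $P_\lambda(q,t)$ is nonnegative in the
basis $\hG$ if and only if $y_j\geq t$ and $z_k\geq q$ for all $j$ and
$k$. In that case every term in Theorem~\ref{thm:closed} is nonnegative,
for all skew shapes.
\end{theorem}

\begin{proof}
The factor $(1-zu)/(1-u)$ is positive on northeast pairs. On southwest
pairs it equals $(z-\sigma)/(1-\sigma)$, where $\sigma=1/u\leq q$.
Together with (NE) and (SW), this proves sufficiency.

If some $y_j<t$, the last two paragraphs of the proof of
Theorem~\ref{thm:pos} apply with $\gamma=(1^{j-1},2,1)$. The only change is
that $\kappa(u_j)$ is replaced by $(1-z_1u_j)/(1-u_j)$, which is again
positive.

If some $z_k<q$, take the least such $k$ and transpose that argument. Let
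$\gamma=(k,2)$. Call a standard tableau with $k$ cells good if its factors
$(1-z_iu_i)/(1-u_i)$ for $i<k$ are nonzero, and hence positive. The
one-row tableau is good. Choose a good tableau with the longest possible
first column, and add two cells to that column to get $\lambda$. The
tableaux of shape $\lambda$ with nonzero weight are the good tableaux
extended by $k+1$ and $k+2$ in these two cells. Their factor in position
$k$ is positive by (SW), and their factor in position $k+1$ is
$(z_k-q)/(1-q)<0$. So the coefficient of $\hG_\gamma$ in $P_\lambda$ is negative.
\end{proof}

\section{Open Problems}
\label{sec:open}

At $q=t$ the Macdonald polynomials are Schur functions, and one would
like a basis that equals $F_\beta$ on this whole line. No choice of the
$y_j$ does this for $\cG$. Indeed,
$X_{\Gamma_{22}}=[4]_qe_4+q[2]_q(e_{31}+e_{22})$. So for $0<q<1$, either
$\mathcal{H}_{22}$ involves $S^{31}$, or $y_1=1$ and
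$\mathcal{H}_{22}=S^{22}$. The element dual to $F_{22}$ is $S^{22}-S_4$.
We do not know whether some other basis combines this specialization
with a product formula.

We also do not have a closed formula for $\Mtrans(\cG,M)$ when $q\neq0$.
The coefficients of a symmetric function in the basis $\cG$ depend only
on the commutative images of the $\mathcal{H}_\beta$. A different
ordering of the factors in $C_\alpha$ might therefore simplify the basis
without changing Theorem~\ref{thm:main}.

Finally, Corollary~\ref{cor:support} relies on the absence of
cancellation. The nonzero entries of $\Mtrans(P,G)$ for Hivert's own
basis remain to be determined.

\section{Appendix: Examples of Transition Matrices}
\label{sec:app}

Take $n=3$ and $y_j=t$. The columns of $\Mtrans(M,\cG)$ are given by
$\mathcal{H}_3=S_3$ and
\begin{gather*}
\mathcal{H}_{21}=\frac{(1-q^2t)S^{21}-(1-t)[3]_qS_3}{1-q^2},\qquad
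\mathcal{H}_{12}=\frac{(1-q^2t)S^{12}-(1-t)[3]_qS_3}{1-q^2},\\
\mathcal{H}_{111}=\frac{(1-qt)^2S^{111}-(1+q)(1-t)(1-qt)(S^{21}+S^{12})
+(1-t)^2([3]_qS_3+qS^{21})}{(1-q)^2}.
\end{gather*}
In Theorem~\ref{thm:main}, each nonzero entry of the following matrix
comes from a single tableau:
\[ \Mtrans(P,\cG)=\bordermatrix{
& 3 & 21 & 12 & 111\cr
3 & 1 & 0 & 0 & 0\cr
21 & 0 & \frac{1-q^2t}{1-q^2} & \frac{1-q^2t}{1-q^2}
 & \frac{t(1-t)(1-q^2t)}{(1-q)(1-qt^2)}\cr
111 & 0 & 0 & 0 & \frac{(1-qt)^2}{(1-q)^2}}. \]
For the closed-form basis with $Y_i=t$ and $Z_i=q$,
Theorem~\ref{thm:closed} gives
\[ P_{21}(q,t)=q\,\hG_3+\frac{1-q^2t}{1-q}\bigl(\hG_{21}+\hG_{12}\bigr)
+\frac{t(1-t)(1-q^2t)}{(1-q)(1-qt^2)}\,\hG_{111}. \]
At $q=0$ both expansions of $P_{21}$ reduce to
$G^+_{21}+G^+_{12}+t(1-t)G^+_{111}$.

\end{document}
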